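# 7/6-Maximin Share Allocations of Chores Always Exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that indivisible chores with additive costs can always be allocated so that each agent pays at most 7/6 of her maximin share. The best ratio previously known for an arbitrary number of agents was 13/11. The proof has two parts. A matching argument reduces the allocation problem to a repacking property of a single cost function. We then establish that property at ratio 7/6.

## 1. Introduction

There are $n$ agents and $m$ indivisible chores. Agent $i$ has a nonnegative additive cost function $c_i$. Her *maximin share* is
$$\mathrm{MMS}_i=\min_{(A_1,\dots,A_n)}\max_j c_i(A_j),$$
where the minimum is over partitions of the chores into $n$ possibly empty bundles. A partition is an *$\alpha$-MMS allocation* if $c_i(A_i)\le\alpha\,\mathrm{MMS}_i$ for every $i$.

**Previous results.** Existence was proved for $\alpha=2$ by Aziz et al. [1], for $4/3$ by Barman and Krishnamurthy [2], and for $11/9$ by Huang and Lu [3]. Huang and Segal-Halevi [4] showed that the exact ratio of the Huang–Lu algorithm is $13/11$ in general and $20/17$ for $4\le n\le7$. As of December 2026, $13/11$ is the best bound known for all $n$; see [6, 8].

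For three agents, $19/18$ is attainable [5]. For large $n$, Lin et al. [6] obtain $1+O((\log\log n/\log n)^{1/24})$. The known lower bounds are $31/30$ for four agents [7] and $1+\Omega(1/\log n)$ for large $n$ [8].

**Theorem 1.** *Every instance with additive costs has a $7/6$-MMS allocation.*

Since $7/6<20/17<13/11$, this improves the best constant valid for all $n$. It also improves the best known bound for each $n\ge4$, up to the point where the asymptotic bounds take over. Like the main theorem of [3], it is an existence theorem; we do not claim a polynomial-time algorithm.

Our reduction to one agent (Theorem 2) is inspired by the lone-divider method [10] and the residual maximin share [11]. The single-agent analysis uses minimal counterexamples and weight functions, in the tradition of [12].

## 2. From many agents to one

Fix $n$ and order the chores as $1,\dots,m$. Let $\mathcal F$ be a family of subsets of $[m]$ that contains $\emptyset$ and is closed under taking subsets. Say that $\mathcal F$ has the **insertion property** if, for every $0\le p<m$ and every partition $(A_1,\dots,A_n)$ of $[p]$, there is a partition $(B_1,\dots,B_n)$ of $[p+1]$ such that
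$$B_j=A_j\ \text{ if }A_j\notin\mathcal F,\qquad B_j\in\mathcal F\ \text{ if }A_j\in\mathcal F.$$
Thus the next chore can be inserted by repacking only the acceptable bundles.

**Theorem 2.** *If each of $\mathcal F_1,\dots,\mathcal F_n$ has the insertion property, there is a partition $(A_1,\dots,A_n)$ of $[m]$ with $A_i\in\mathcal F_i$ for all $i$.*

*Proof.* For a partition $A$ of $[p]$ and $q\le p$, let $G_q(A)$ be the bipartite graph joining agent $i$ to index $j$ when $A_j\cap[q]\in\mathcal F_i$. Passing from $G_q$ to $G_{q+1}$ only deletes edges, all incident to one index. A nonempty set of agents is *tight* if it has exactly as many adjacent indices as members.

A *state of length $p$* consists of:

- a partition $A$ of $[p]$ for which $G_p(A)$ has a perfect matching;
- sets of agents $S_0\supseteq\dots\supseteq S_p$, with $S_q$ tight in $G_q(A)$.

Its *signature* is $(|S_0|,\dots,|S_p|,\infty,\dots,\infty)$, with $m+1$ entries. A state of length $0$ exists. Choose a state with lexicographically smallest signature. It suffices to show that $p=m$.

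Suppose $p<m$. Relabel the bundles so that $A_j\in\mathcal F_j$ for all $j$. The set of indices adjacent to $S_q$ in $G_q(A)$ is then $S_q$ itself. Pick $i\in S_p$, and apply the insertion property of $\mathcal F_i$ to obtain a partition $B$ of $[p+1]$.

Every $B_j$ is acceptable to agent $i$ or to agent $j$. Also, $B_j=A_j$ for $j\notin S_p$. Hence, for each $q\le p$, the agents in $S_q$ are adjacent only to indices in $S_q$, both in $G_q(B)$ and in $G_{q+1}(B)$. So $S_q$ is tight in either graph if that graph has a perfect matching.

If $G_{p+1}(B)$ has a perfect matching, then $B$ with the sets $S_0,\dots,S_p,S_p$ is a state with smaller signature, a contradiction.

Otherwise, let $q\le p$ be largest such that $G_q(B)$ has a perfect matching. In $G_{q+1}(B)$, each agent $j\notin S_q$ can be matched to index $j$. By Hall's theorem, some $T\subseteq S_q$ therefore has fewer than $|T|$ adjacent indices. We have $T\ne S_q$, because every index $j\in S_q$ is adjacent to agent $i$ or agent $j$.

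In $G_q(B)$, the set $T$ has at most one additional adjacent index, and Hall's condition holds. So $T$ is tight there. The restriction of $B$ to $[q]$, with the sets $S_0,\dots,S_{q-1},T$, is a state with smaller signature. This is again a contradiction. ∎

Sections 3–5 prove the following single-agent statement.

**Theorem 3.** *Let $M$ be a set of items with nonnegative sizes that can be packed into $n$ bins of capacity $6$. Let $e$ be a smallest item, and partition $M-e$ into $n$ bundles. Then $e$ and the items in the bundles of size at most $7$ can be redistributed among those bundles so that each still has size at most $7$.*

*Proof of Theorem 1.* We use the standard reduction to a common order [9, 3]. Sort each agent's costs so that chore $p$ has her $p$-th largest cost. An allocation of the sorted instance gives one of the original instance: for $p=m,\dots,1$, the owner of $p$ takes her cheapest remaining chore. Since $p$ chores remain at that moment, she pays at most her $p$-th largest cost.

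In the sorted instance, let $\mathcal F_i=\{X:c_i(X)\le\frac76\mathrm{MMS}_i\}$. If $\mathrm{MMS}_i=0$, this family contains every set. Otherwise scale so that $\mathrm{MMS}_i=6$. Theorem 3, applied to each prefix $[p+1]$, gives the insertion property. Now apply Theorem 2. ∎

## 3. A minimal counterexample

Suppose Theorem 3 fails. Take a counterexample with $|M|+n$ minimum, and fix its packing into *bins* of capacity $6$. We use the same letter for an item and its size, and write $c(X)$ for the total size of $X$. Other functions on items are also extended to sets by summation. Let $s$ be the size of $e$.

The given bundles of size greater than $7$ are *fixed*. An *arrangement* is a partition of $M-e$ into $n$ bundles, consisting of the fixed bundles and bundles of size at most $7$. The latter bundles and their items are *live*. The *slack* of a live bundle $A$ is $\sigma_A=7-c(A)$. In every arrangement,
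$$\sigma_A<s\ \text{ for every live }A,\qquad \sum_{A\text{ live}}\sigma_A\ge 7n-c(M)+s\ge n+s.\tag{1}$$
These inequalities force $s>1$. Write $s=1+\Delta$. A bin has at most five items, and a live bundle has at most six. Two live items in the same bin are *neighbours*.

**Lemma 4.** *In every arrangement:*

(a) *Every bundle has at least two items, and a bundle with exactly two has size less than $6$.*

(b) *Neighbours lie in different bundles.*

(c) *If $u\in A$ and $v\in B$ are neighbours, then $u+v+\sigma_A+\sigma_B<7$. Moreover, $[v-\sigma_A,v+\sigma_B]$ lies strictly between two consecutive subset sums of $A-u$.*

*Proof.* (a) An empty bundle violates (1). A singleton $\{u\}$ has $u+s>7$, so $u$ is alone in its bin. Two items of total size at least $6$ either form a whole bin or lie in two bins whose other items fit into one bin. In each of these cases, deleting the bundle leaves items that fit into $n-1$ bins, giving a smaller counterexample.

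(b) Otherwise, glue the two neighbours into one item. This preserves the bins and the arrangement, and $e$ remains smallest. We obtain a smaller counterexample.

(c) If $X\subseteq A-u$ had size in the stated interval, exchanging $X$ and $v$ would give an arrangement violating (b). Also, $0<v-\sigma_A\le c(A-u)$. Hence $c(A-u)>v+\sigma_B$, and both assertions follow. ∎

A live bundle is a *pair* if it has two items and is *rich* otherwise. We speak accordingly of *pair items* and *rich items*. For a pair $P=\{a,x\}$, always written with $x\le a$, define its *hole* and *deficit* by
$$h=6-a,\qquad f=h-x=\sigma_P-1.$$
Then $0<f<\Delta$, $x\le3-f/2$ and $h\le3+f/2$. The *interval* of $P$ is $[x,h]$.

Fix an arrangement with the fewest pairs. Subject to that, maximize the total size of the pairs, and then the sum of their squared deficits.

**Lemma 5.** *Let $\{a,x\}$ be a pair with hole $h$, and let $B$ be rich.*

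- **(S1)** *No item of $B$ lies in $(x,h+1]$ or in $(a,7-x]$.*
- **(S2)** *If $|B|\ge4$, no two items of $B$ have total size in $[x-\sigma_B,h+1]$.*
- **(S3)** *If $z\in B$ and $z\le h-\Delta$, then $z+\sigma_B<x$.*
- **(S4)** *The intervals of any two pairs are nested or at distance greater than $1$.*

*Proof.* If (S1) fails, exchanging the item with $x$ or $a$, respectively, enlarges the pair. If (S2) fails, exchanging the two items with $x$ reduces the number of pairs. If (S3) fails, exchanging $z$ and $x$ gives a pair of slack at least $s$, contrary to (1).

If $[x,h]$ and $[x',h']$ are at distance at most $1$, we may exchange $x$ and $x'$. The sum of squared deficits changes by $2(h-h')(x-x')$. This cannot be positive, so the intervals are nested. ∎

We will reach a contradiction by constructing one of two objects.

- A **weighting** is a positive function $w$ on $M$ such that, for some $K$, every bin has weight at most $K$ and every bundle has weight at least $K$.
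- A **sharing** is a function $\pi:M\to[0,1]$, zero on items that are not live, such that $\pi(A)\ge\sigma_A$ for every live bundle $A$, and every bin $O$ with at least three items is *safe*:
$$\pi(O)\le7-c(O).$$

In particular, $\pi(O)\le1$ makes a bin safe.

**Lemma 6.** *There is no weighting and no sharing.*

*Proof.* A weighting would give $nK+w(e)\le w(M)\le nK$.

Given a sharing, decrease shares until $\pi(A)=\sigma_A$ for each live $A$. A bin with at most one live item is safe. A bin consisting of two live items is safe by Lemma 4(c). Summing over all bins gives $\sum_A\sigma_A\le7n-c(M)$, contrary to (1). ∎

**Lemma 7.** *If $s>3/2$, some pair has hole at least $2s$. In all cases, $\Delta<2/3$.*

*Proof.* Suppose $s>3/2$ and all holes are below $2s$. Give weight $2$ to the larger item of each pair and weight $1$ to every other item. Each bundle has weight at least $3$.

A bin has at most three items, and at most two if it contains an item of weight $2$. Two items of weight $2$ cannot be neighbours, by Lemma 4(c), since each pair $P=\{a,x\}$ has $a+\sigma_P=7-x>4$. Thus we have a weighting with $K=3$, a contradiction.

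Finally, a hole of size at least $2s$ gives $2+2\Delta<3+\Delta/2$, so $\Delta<2/3$. ∎

## 4. Distributing the slack

Call a pair *wide* if its hole is at least $1+s$. Let $\theta$ be the largest deficit of a wide pair, or $0$ if there is none. Thus $0\le\theta<\Delta$. Define
$$t=\frac{7\theta}{1+3\theta},\qquad \lambda=\frac{1+3\theta}{6-3\theta},\qquad \beta(u)=\lambda(u-t)=\frac13+\lambda(u-2).$$
We have $1/6\le\lambda<3/4$. Every item satisfies
$$\beta(u)\ge\beta(1+\theta)=\frac{1-3\theta+3\theta^2}{6-3\theta}>0.$$
Direct calculation gives
$$\theta\le\tfrac14\ \Longrightarrow\ t\le1,\quad\lambda\le\tfrac13,\quad\beta(u)\ge\tfrac1{12}\text{ for all items }u,\tag{2}$$
and, for any set $X$,
$$\beta(X)=1+\lambda(c(X)-6)-(|X|-3)\,\theta(1+\lambda).\tag{3}$$
In particular, **$\beta(O)\le1$ for every bin $O$ with at least three items.**

**Lemma 8.** *Let $B$ be rich, let $0\le f<\Delta$, and put $r_f=(1-f)/(1+\lambda f)$.*

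(a) *If $\sigma_B=1+f$, then $\beta(B)=1-\lambda f$.*

(b) *If $\sigma_B\le1-f$, then $\sigma_B\le r_f\,\beta(B)$.*

*Proof.* Write $k=|B|$, $\sigma=\sigma_B$ and $d=1-(k-3)\theta$. By (3), $\beta(B)=(1+\lambda)d-\lambda\sigma$. We claim that
$$\theta>0\text{ and }k\ge4\ \Longrightarrow\ \sigma\le(1-\Delta)d.\tag{4}$$
Take a wide pair $\{a,x\}$ of deficit $\theta$. By (S2), each sum of two items of $B$ is either *low*, meaning below $x-\sigma$, or greater than $3+\Delta$. Note that $\sigma\le1-(k-2)\Delta$ suffices for (4).

- If $k=4$, a low sum gives $\sigma<3-2s=1-2\Delta$. If there is no low sum, $c(B)>6+2\Delta$ gives the same bound.
- If $k=5$ and some sum is not low, then $c(B)>6+4\Delta$. If all sums are low, averaging gives $\frac25(7-\sigma)<3-\theta/2-\sigma$. Hence $\sigma<\frac13(1-\frac52\theta)\le(1-\Delta)(1-2\theta)$.
- If $k=6$, then $\sigma\le1-6\Delta$.

This proves (4). In (a), it forces $\theta=0$ or $k=3$, so $d=1$. In (b), we have $\sigma\le(1-f)d$ in every case. Therefore $\beta(B)\ge\sigma\bigl(\frac{1+\lambda}{1-f}-\lambda\bigr)=\sigma/r_f$. ∎

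**Lemma 9.** *The rich items can be given shares in $[0,1]$, with $\pi(B)\ge\sigma_B$ for every rich $B$, such that:*

(a) *If $\sigma_B\le1$, then $\pi(v)=\sigma_B\,\beta(v)/\beta(B)$ for $v\in B$.*

(b) *A rich item $v$ in the same bin as a pair item has $\pi(v)\le\beta(v)$.*

(c) *Every bin with at least three items and no pair item is safe.*

*Proof.* For $\sigma_B\le1$, use the formula in (a). Lemma 8(b) gives $\pi(v)\le\beta(v)$.

Now let $A$ be rich with $\sigma_A=1+f>1$ and items $a_1\ge a_2\ge\cdots$. Call $u\in A$ *good* if consecutive subset sums of $A-u$ differ by at most $2$. By Lemma 4(c), every neighbour $v$ of a good item lies in a bundle of slack less than $1-f$. That bundle is rich, and Lemma 8(b) gives
$$\pi(v)\le r_f\,\beta(v).\tag{5}$$
We will give special shares to one or two good items of $A$, and give share $\beta$ to its other items. This ensures (b). For (c), only the bins containing special items need checking.

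An item $u$ is good if, listing $A-u$ in increasing order, each item exceeds the sum of its predecessors by at most $2$. Since $c(A)<6$ and all items exceed $1$, this criterion shows that $a_1$ is always good. It also shows that $a_2$ is good unless $|A|=3$ and $a_1>a_3+2$.

*Outside this exceptional case*, give each $u\in\{a_1,a_2\}$ the share $1-r_f(1-\beta(u))$. If its bin $O$ has at least three items, (5) and $\beta(O)\le1$ give $\pi(O)\le1$. By Lemma 8(a), all the shares in $A$ lie in $[0,1]$, and
$$\pi(A)=\beta(A)+(1-r_f)\bigl(2-\beta(a_1)-\beta(a_2)\bigr)\ge1-\lambda f+(1-r_f)(1+\lambda f)=1+f.$$

*In the exceptional case*, $3a_3+2<6-f$ and $a_3>1+f$. Hence $a_3<4/3$, $f<1/4$ and $3<a_1<4$. We first prove
$$\theta<\tfrac14\quad\text{and}\quad 2\beta(s)\ge f.\tag{6}$$

If $\theta>0$, take a wide pair $\{a,x\}$ of deficit $\theta$. By (S1), $7-a<a_1\le a$. Thus $a>7/2$ and $x<5/2-\theta$. Since $a<4$, we may exchange $a$ and $a_1$, and (1) gives $a_1+x>6-\Delta$. Consequently
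$$f<x+\Delta-2s<\tfrac12-\theta-\Delta<\tfrac12-2\theta.$$
So $\theta<1/4$. If $\theta>1/6$, then $f<1/6\le2\beta(s)$ by (2). If $0\le\theta\le1/6$, then $\lambda\le3/11$, so $\beta(s)\ge\beta(1+f)\ge(2+9f)/33\ge f/2$. This proves (6).

Give $a_1$ the special share $1+f-\beta(a_2)-\beta(a_3)$. It is positive by Lemma 8(a). By (6) and $\lambda\ge1/6$, it is at most $1-(a_3-s)/3$.

Suppose the bin $O$ of $a_1$ has at least three items. It then has exactly three, and the other two are below $2$. For a neighbour $v\in B$, we have $v-\sigma_A<a_3$, so Lemma 4(c) gives $v+\sigma_B<a_3$.

- If there are two neighbours, then $c(O)+\pi(O)\le a_1+\sigma_A+2a_3\le7$.
- If there is one neighbour $v$, then $v<4/3$ and $c(B-v)>17/3$. As $t\le1$ and $|B-v|\le5$,
$$\beta(B-v)\ge\lambda(17/3-5t)\ge2\lambda(4/3-t)\ge2\beta(v).$$
Thus $\pi(v)\le\sigma_B/3<(a_3-s)/3$, and $\pi(O)\le1$.
- If there is no neighbour, then $\pi(O)=\pi(a_1)\le1$. ∎

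Call a pair $\{a,x\}$ *critical* if its deficit exceeds $\beta(x)$.

**Lemma 10.** *There is a critical pair.*

*Proof.* Suppose not, and use the shares of Lemma 9. For a pair $P=\{a,x\}$ of deficit $f$, set $\pi(x)=\min(1,\beta(x))\ge f$. Set $\pi(a)=\min(1,\beta(a))$ if $P$ is wide, and $\pi(a)=1$ otherwise.

If $\pi(a)=1$, then $\pi(P)\ge1+f$. Otherwise $P$ is wide, and (3) gives
$$\pi(P)=1-\lambda f+\theta(1+\lambda)\ge1+f.$$

If $P$ is not wide, its hole is below $2s$, so the bin of $a$ has at most two items. Hence every bin $O$ with at least three items and a pair item has $\pi(O)\le\beta(O)\le1$. We have constructed a sharing, contrary to Lemma 6. ∎

## 5. Excluding a critical pair

From now on, fix a critical pair of maximum deficit. Let $y$ be its smaller item, $h$ its hole and $f$ its deficit. Thus
$$\beta(y)<f=h-y<\Delta.$$

We have $y<1+s$. Otherwise the pair would be wide, and
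$$\beta(y)\ge\beta(2+\theta)=\frac{2+3\theta^2}{6-3\theta}\ge\theta\ge f.$$
It follows that $h<2s$.

No pair has hole below $y-1<s$. No pair's interval strictly contains $[y,h]$, since that pair would be critical with a larger deficit. By (S4), every pair is therefore of one of two kinds:

- *inner*: its interval is contained in $[y,h]$;
- *outer*: both its items exceed $h+1$.

Outer pairs can exist only if $h<2$. Call a live item *small* if it is at most $h$, and *large* if it exceeds $h+1$. By (S1), every rich item is either large or at most $y$.

Two of the four cases below use a standard superadditive function from integer programming, the mixed-integer rounding function [13].

**Staircase weights.** Let $q\in\{3,4\}$ and $0<g\le1/(q-2)$. Put $b=(6-g)/q$ and $\ell=b-g$, and assume $s\ge(b+g)/2$. Let $\varphi(u)$ be the length of
$$[0,u]\setminus\bigcup_{j\ge0}[jb,jb+g].$$
Among intervals of a given length, one starting at $0$ loses the most length to the deleted set. Hence $\varphi$ is superadditive, and every bin has weight at most $\varphi(6)=q\ell=6-(q+1)g$.

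Put $\nu(u)=\lfloor u/b\rfloor+1$. Every item satisfies
$$\varphi(u)\ge u-g\nu(u),\qquad\varphi(u)\ge(\nu(u)-1)\ell,\qquad\varphi(u)\ge\nu(u)\ell/2.$$
It follows that
$$\varphi(X)\ge q\ell\quad\text{if }\ \nu(X)\ge2q\ \text{ or }\ c(X)\ge6+(\nu(X)-q-1)g.\tag{7}$$
Since $(q-2)g\le1$, this covers every fixed bundle. To show that $\varphi$ is a weighting, we need only check that the live bundles have weight at least $q\ell$.

### Case 1: $y>7/4$

First, $f>1/4$. Otherwise $\beta(y)<1/4$, which forces $\lambda>1/3$ and $\theta>1/4$. A wide pair of deficit $\theta$ must then be outer. This gives $h<2-\theta/2<15/8$ and $f<1/8$. But $\beta(y)>1/3-3/16>1/8$, a contradiction.

Thus $h>2$, and all pairs are inner. Lemma 7 now gives $1/4<f<\Delta\le1/2$.

**Case 1a: $h\ge2+\Delta$.** Here $2<y<h<3$. Define
$$w(u)=\begin{cases}y&\text{if }u\in[y,h],\\6-y&\text{if }u\in[6-h,6-y],\\u&\text{otherwise.}\end{cases}$$
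A bin with an item in $[6-h,6-y]$ has at most one other item, of size at most $h$ and weight at most $y$. Hence every bin has weight at most $6$.

Each pair has weight $6$. A fixed bundle has weight at least $3y>6$ if it has three or more items in $[y,h]$, and more than $7-2f>6$ otherwise.

A rich bundle $B$ has $w(B)\ge c(B)$. Let $z$ be its smallest item. Either $z>h-\Delta\ge2$, or (S3) gives $\sigma_B<y-z<1$. In both cases $c(B)>6$. So $w$ is a weighting.

**Case 1b: $h<2+\Delta$.** Here $h<5/2$ and $y<9/4$. Use staircase weights with $q=3$, taking $g=3/4$ if $\Delta\le1/3$ and $g=1$ otherwise. Then
$$g\le3\Delta,\qquad b=2-g/3\le7/4,\qquad 2\ell=4-8g/3,\qquad (b+g)/2\le s.$$
Every pair has one item at least $b$ and the other at least $2b$, so its weight is at least $3\ell$.

Let $B$ be rich with smallest item $z$. If $z\ge b$, then $\varphi(B)\ge3\ell$. Suppose $z<b$.

- *$B$ has a large item $p>3$.* If $p\ge2b$, then $\varphi(B)\ge2\ell+\ell/2+\ell/2$. Otherwise
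$$\varphi(p)+\varphi(z)\ge p+z-3g>4+\Delta-3g\ge2\ell.$$
This suffices unless $B=\{p,z,z'\}$ with $z'<b$, in which case $\nu(B)=4$. Either $z>h-\Delta>3/2$, or (S3) gives $\sigma_B<1$. Thus $c(B)>6$, and (7) applies.

- *$B$ consists of three small items.* Since $3y<7$, we have $z+\sigma_B>y$. By (S3), $z>y+f-\Delta$. Combining this with $z+2y\ge c(B)>6-\Delta$ gives
$$3z>6+2f-3\Delta>13/2-3\Delta\ge6-g=3b,$$
contrary to $z<b$.

- *$B$ consists of at least four small items.* By (S2) and $2s>y$, any two total more than $3$. So $|B|=4$ and $c(B)>6$. Then (7) applies unless $\nu(B)=5$. In that case, one item has weight at least $\ell$, and the other three have total weight greater than $9/2-3g\ge2\ell$.

So $\varphi$ is a weighting.

In the remaining cases, $y\le7/4$. **No rich bundle then consists of exactly three small items**, because adding $e$ to it would give size at most $4y\le7$.

### Case 2: $y\le7/4$, $s\ge5/4$ and $h>3/2$

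We have $h\le9/4$. For $s\le3/2$, this follows from $h<y+\Delta$. For $s>3/2$, Lemma 7 supplies an outer pair, so $h<2$. Use the following weights, with $K=4$.

| Size | $[5/4,9/4]$ | $(9/4,5/2)$ | $[5/2,15/4)$ | $[15/4,6]$ |
|---|---|---|---|---|
| Weight | $1$ | $3/2$ | $2$ | $3$ |

An item of integer weight $j$ has size at least $5j/4$. A bin has zero, one or two items of weight $3/2$. Its other items then have total weight at most $4$, $2$ or $1$, respectively. So every bin has weight at most $4$.

Inner pairs have weight $3+1$, and outer pairs have weight at least $2+2$. Bundles with four or more items have weight at least $4$. A rich triple contains a large item, of weight at least $2$. A fixed triple contains an item of size at least $5/2$ or two items above $9/4$. So every bundle has weight at least $4$, and we have a weighting.

### Case 3: $y\le7/4$, $s<5/4$ and $7/4<h\le15/8$

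Here $y>h-\Delta>3/2$. By (2), $\Delta>\beta(y)\ge(y-1)/3$. Hence $\Delta>1/6$ and $\Delta>y-3/2$.

Use staircase weights with $q=4$ and $g=1/2$, so $b=11/8$ and $\ell=7/8$. Large items exceed $2b$. An inner pair has items at least $b$ and $3b$. Thus every pair has weight at least $4\ell$. So does every rich bundle whose items are all at least $b$, since it has a large item or at least four items.

Let $B$ be rich with smallest item $z<b$. By (S3),
$$c(B)>7-y+z\ge8+\Delta-y>13/2.\tag{8}$$
So (7) applies unless $\nu(B)=7$. In that case, we must improve the bound $\varphi(B)\ge\nu(B)\ell/2$ by $\ell/2$.

One item with $\nu\ge3$ provides this improvement. So do three items with $\nu=1$, since each has weight at least $s-1/2>2\ell/3$. The only remaining possibility is that the values of $\nu$ are $1,2,2,2$. All four items are then small, so $c(B)-z\le3y\le7-y$, contrary to (8). Thus $\varphi$ is a weighting.

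### Case 4: all remaining possibilities

Either $s\ge5/4$ and $h\le3/2$, or $s<5/4$ and $h\notin(7/4,15/8]$. Consequently
$$y\le7/4,\qquad f\le1/4,\qquad\Delta<1/2,\qquad h<2.$$
We construct a sharing. Write $\hat u=u+\pi(u)$, so a bin $O$ is safe exactly when $\sum_{u\in O}\hat u\le7$.

Keep the shares of Lemma 9 on rich items. In each inner pair, give $1$ to the larger item and the pair's deficit to the smaller. In each outer pair $\{a,x\}$, define the shares by
$$\hat x=\min(2x-2,\,7/2),\qquad\hat a=7-\hat x.$$
Since $2+\Delta<x<3$, we have $\Delta<\pi(x)\le3/4$. Hence $0<\pi(a)\le1$, and the two shares sum to the pair's slack.

We need four facts.

**(F1)** *An item $u\le3$ of an outer pair has $\pi(u)\le u-2$.*

This is immediate for $x$. For $a$, the inequality $a+x>11/2$ gives $\hat a=\max(9-2x,7/2)\le2a-2$.

**(F2)** *If $u,u'$ are the items of an outer pair, in either order, then either $\hat u'=2u'-2$, or $\hat u\le7/2$ and $\pi(u)\le3/4$.*

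For $u=x$, the second alternative holds. For $u=a$, either the first holds, or $\hat a=7/2$ and $a\ge x\ge11/4$.

**(F3)** *If every item of a rich bundle $B$ is large, then $\sigma_B<4-3h$, and each $v\in B$ has $\pi(v)\le h-1<v-2$.*

The bundle is a triple, which gives the slack bound. If $h\ge5/4$, then $\pi(v)\le\sigma_B<4-3h\le h-1$.

If $h<5/4$, then $\theta<\Delta<1/4$. By (2), $\Delta>f>1/12$, so
$$h>s+\beta(s)=\frac{7(s-\theta)}{6-3\theta}\ge\frac7{6-3\Delta}>\frac65.$$
All items of $B$ lie in $(2,3)$, so $\beta(v)<2/3<\beta(B-v)$. Therefore $\pi(v)\le\sigma_B/2<(4-3h)/2<h-1$.

**(F4)** *Suppose a large rich item $v\in B$ neighbours a small pair item $x$, and $B$ has a small item. Then $\pi(v)+\pi(x)<h-s$.*

That small item $z$ satisfies $z\le y\le x$. Lemma 4(c) gives $\sigma_B<x-z\le x-s<1$. Now use $\pi(v)\le\sigma_B$ and $\hat x\le h$.

By Lemma 9(c), it remains to check a bin $O$ that has at least three items and contains a pair item. Since $h<2s$, this bin does not contain the larger item of an inner pair. Each of its live items is small or large. By Lemma 9(b) and $\beta(y)<f$, each of its small items satisfies
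$$\pi(v)\le f,\qquad\hat v\le h.\tag{9}$$
The bin contains at most two large items.

**No large item.** If $|O|\le4$, then $\pi(O)\le4f\le1$. If $|O|=5$, then $f<\Delta\le1/5$, and again $\pi(O)\le1$.

**One large item, which is rich.** Here $|O|\le4$, and $O$ contains a small pair item. If the large item's bundle consists of large items, (F3) gives
$$\pi(O)<4-3h+3f=4-3y<1.$$
Otherwise (F4) gives $\pi(O)<h-s+(|O|-2)f$. For $|O|=3$, this is below $h-1<1$. For $|O|=4$, we have $h+1+3s<6$, and the bound is again below $1$.

**One large item $u$, which belongs to an outer pair.** Let $u'$ be its partner. If $|O|=4$, then $u\le3-3\Delta$, and (F1) gives $\pi(O)\le u-2+3\Delta\le1$.

So let $O=\{u,v,v'\}$ with $v\le v'$. Both $\hat v$ and $\hat v'$ are below $u'-1$. For a live item this follows from (9), and any other item has size at most $6-u-s<u'-1$. Thus $O$ is safe if $\hat u'=2u'-2$, since $\hat u+\hat u'=7$.

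By (F2), we may assume $\hat u\le7/2$ and $\pi(u)\le3/4$. By (9), $O$ is safe if at most one of $v,v'$ is live, or if $h\le7/4$. The remaining possibility is that both are live, $h>15/8$ and $\Delta<1/4$.

Now $u>23/8$, so $\pi(u)<5/8$ and $v<25/16<h-\Delta<y$. Hence $v$ lies in a rich bundle $B$, and (S3) gives $\sigma_B<y-v<1$. By (2), $\Delta>\beta(y)\ge(y-1)/3>1/6$, so $|B|\le5$. Since $c(B-v)>7-y\ge21/4$ and $t\le1$,
$$\beta(B-v)\ge\lambda(21/4-4t)\ge2\lambda(25/16-t)\ge2\beta(v).$$
Thus $\pi(v)\le\sigma_B/3<(y-v)/3$.

- If $y-v\le3/8$, then $\pi(O)\le5/8+1/8+1/4=1$.
- Otherwise $\hat v<y-1/4\le3/2$, so $\hat u+\hat v+\hat v'<7/2+3/2+2=7$.

**Two large items $u,v$.** Both are below $3$, and $O$ has exactly one further item $p$. We have $u+v\le5-\Delta$ and $\pi(p)<\Delta$. So $O$ is safe if $\pi(u)\le u-2$ and $\pi(v)\le v-2$.

If both large items are rich, then $p$ is a small pair item, and (F3) and (F4) give these inequalities. Otherwise, by (F1) and (F3), we may assume that $u$ belongs to an outer pair, with partner $u'$, and that $v$ belongs to a rich bundle $B$ with a small item $z$.

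Since $z<2<1+p$, we have $u+v+z<7$. By Lemma 4(b), exchanging $u$ with $B\setminus\{v,z\}$ cannot give an arrangement. Hence $u'+c(B)-v-z>7$, that is,
$$\sigma_B<u'-v-z<6-u-v-s<1.$$
It follows that
$$\pi(O)<(u-2)+(6-u-v-s)+\Delta=3-v<1.$$

Thus $\pi$ is a sharing.

Each of the four cases contradicts Lemma 6. This proves Theorem 3, and hence Theorem 1. ∎

## 6. A limit of the method

With chores inserted in decreasing order, the insertion property can fail for every ratio below $109/95\approx1.147$.

Take $n=19$, with twelve bins $\{65,30\}$, six bins $\{45,25,25\}$ and one bin of five items of size $19$. The maximin share is $95$. Let the acceptance threshold lie in $[95,109)$. Omit one item of size $19$, and form four bundles $\{30,30,30,19\}$, twelve bundles $\{65,25\}$ and three bundles $\{45,45\}$.

The first four bundles are unacceptable and must stay fixed. In any repacking of the other fifteen, the items of size $65$ occupy twelve bundles, none of which can take an item of size $45$. The remaining three bundles must each take two items of size $45$ and nothing else. Thirteen items of size $25$ or $19$ must then join the twelve items of size $65$. Some bundle therefore has size at least $65+25+19=109$.

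This example limits only the insertion property. The optimal ratio valid for all $n$ lies between $31/30$ [7] and $7/6$.
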